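\documentclass{amsart}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks, citecolor=blue]{hyperref}

\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\VPS}{\mathrm{VPS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\title[Inscribed polar simplices]{Inscribed polar simplices and Calabi--Yau threefolds of Picard number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

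\begin{document}
\begin{abstract}
We study the polar simplices of a nondegenerate bilinear form whose vertices lie on a given variety. A limit of such simplices stays apolar unless it contains a linearly dependent subscheme that is isotropic for the inverse form. For three families of Fano threefolds we prove that the inscribed simplices of a general form are parametrized by a simply connected Calabi--Yau threefold of Picard number one. These threefolds have degrees $72$, $258$, $624$ and $h^{2,1}=37$, $25$, $19$.
\end{abstract}
\maketitle

\section{Introduction}

A polar simplex of a nondegenerate bilinear form of rank $r$ is a presentation of the form as a sum of $r$ forms of rank one. For symmetric forms these presentations make up the variety studied in \cite{RS,JRS}. It is a variety of sums of powers, and much of the interest in such varieties comes from the special manifolds among them: Fano threefolds \cite{MukFano}, K3 surfaces \cite{MukK3,KKRSSY} and hyperk\"ahler fourfolds \cite{IR}. In this paper we obtain Calabi--Yau threefolds, by requiring the vertices of the simplex to lie on a Fano threefold.

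Let $X$ be a complex projective variety with globally generated line bundles $M_1,M_2$, such that the spaces $U_i=H^0(M_i)$ have the same dimension $r$. Put $L=M_1\otimes M_2$ and $V=H^0(L)$. We call $F\in V^*$ \emph{nondegenerate} if the pairing $(x,y)\mapsto F(xy)$ on $U_1\times U_2$ is perfect. A finite subscheme $Z\subset X$ is \emph{apolar} to $F$ if $F$ vanishes on $H^0(I_Z\otimes L)$. For nondegenerate $F$ we consider the locally closed subscheme
\[
\VPS_X(F)=\{Z\in\Hilb_r(X)\mid Z\text{ is apolar to }F\}.
\]
Its reduced members $Z$ are the polar simplices \emph{inscribed} in $X$. For $X=\PP^{n-1}$ and $M_1=M_2=\OO(1)$ it is the locus $\VPS^{\rm good}$ of \cite{JRS}.

We take for $X$ one of the following Fano threefolds $X_r\subset\PP^{r-1}\times\PP^{r-1}$, with $M_1,M_2$ the two hyperplane bundles. They are the families 2-6, 2-12 and 2-21 of \cite{MM}, and in each case $L=-K_X$.
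\begin{itemize}
\item $X_3$ is a divisor of bidegree $(2,2)$.
\item $X_4$ is an intersection of three divisors of bidegree $(1,1)$.
\item $X_5$ is the blow-up of a smooth quadric $Q_1\subset\PP^4$ in a rational normal quartic. The quadrics through the curve give a second blow-down of the same kind, onto a smooth quadric $Q_2\subset\PP^4$.
\end{itemize}

\begin{theorem}[Propositions~\ref{prop:smooth}, \ref{prop:double}, \ref{prop:pi1} and \ref{prop:hodge}--\ref{prop:primitive}]\label{thm:main}
Let $X=X_r$ be general in its family and let $F\in V^*$ be general. Then $W=\VPS_X(F)$ is a smooth, simply connected, projective threefold with trivial canonical bundle. Its Picard group is generated by an ample class $H$, and its invariants are
\[
\begin{array}{c|ccccc}
r& h^{1,1}&h^{2,1}&H^3&c_2\cdot H&h^0(H)\\ \hline
3&1&37&72&96&20\\
4&1&25&258&144&55\\
5&1&19&624&192&120
\end{array}
\]
\end{theorem}

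\begin{example}
Identify $U_2$ with $U_1^*$ by means of $F$. A polar simplex then becomes a complete set of idempotents of rank one, that is, a Cartan subalgebra of $\mathfrak{sl}_r$. So for $r=4$ the theorem concerns the Cartan subalgebras contained in a general $12$-dimensional subspace of $\mathfrak{sl}_4$. They form an open subset of a Calabi--Yau threefold of degree $258$.
\end{example}

\subsection{Closedness of apolarity}
The first difficulty is projectivity. It was shown in \cite{JRS} that apolarity is not a closed condition on the Hilbert scheme, and that for quadrics in four or five variables the failure takes place along lines of the inverse quadric. We prove a statement of this kind for every $X$ and $r$. Let $\Omega\in U_1\otimes U_2$ be the inverse of the pairing defined by $F$.

\begin{theorem}[Proposition~\ref{prop:limit}]\label{thm:limit}
Let $F$ be nondegenerate, and let $Z$ be a point of the closure of $\VPS_X(F)$ that is not apolar to $F$. Then $Z$ has a subscheme $Z'$ that fails to impose independent conditions on $V$, such that $\Omega$ restricts to zero in $H^0(M_1|_Z)\otimes H^0(M_2|_{Z'})$.
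\end{theorem}

For $X=X_r$ the scheme $Z'$ would lie on an anticanonical K3 surface $S$, and the Noether--Lefschetz theorem rules this out. The same surface governs the rest of the proof. The universal simplex $D\subset W\times X$ has degree $r$ over $W$ and degree two over $X$, and $D\to W$ ramifies exactly over $S$. This lets us compute the cohomology of $W$ on $X$. No computer calculation is used.

\subsection{Connections to earlier work}
Iliev and Manivel \cite{IM1,IM2} studied the closure of the space of all Cartan subalgebras of $\mathfrak{sl}_r$ in the Grassmannian. For $r=3,4$ they proved that it is a Fano variety of index three. In these cases $W$ corresponds to a zero locus of the expected codimension in their variety, so adjunction predicts that $K_W$ is trivial. For $r=5$ the conditions of being inscribed are far from independent.

The inverse form is used to study apolar schemes in \cite{Dol,RS,KKR,JRS}. The degree of $D\to X$ comes from the classical fact that an elliptic normal curve of even degree has two minimal secant spaces through a general point \cite{CC}.

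We know of no earlier construction of Calabi--Yau threefolds with the invariants of Theorem~\ref{thm:main}. For comparison, the $68$ topological types of Picard number one in \cite{BK} have $h^{2,1}\geq25$, and those with $h^{2,1}=25$ and $37$ have degrees $79$ and $117$.

\subsection{Legend}
Section~\ref{sec:limits} proves Theorem~\ref{thm:limit}. Section~\ref{sec:general} shows that $W$ is smooth and projective with trivial canonical bundle. Section~\ref{sec:universal} describes the universal simplex and its ramification surface, and Section~\ref{sec:invariants} computes the invariants.

\subsection{Notation}
We work over $\CC$. Choose bases $e_j$ of $U_1$ and $e'_j$ of $U_2$ with $F(e_ie'_j)=\delta_{ij}$. Then $\Omega=\sum e_j\otimes e'_j$. We put
\[
s=\sum e_je'_j\in V,\qquad S=\{s=0\}\subset X.
\]
Note that $s\neq0$, because $F(s)=r$. We trivialize $M_1$ and $M_2$ near a finite set whenever convenient. The \emph{polars} of a point $p\in X$ are $u_1=\sum e'_j(p)e_j$ and $u_2=\sum e_j(p)e'_j$. They are characterized by
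\begin{equation}\label{eq:polars}
F(u_1y)=y(p),\qquad F(xu_2)=x(p)\qquad(x\in U_1,\ y\in U_2),
\end{equation}
and they satisfy $u_1(p)=u_2(p)=s(p)$. We write $C_p=\{u_1=u_2=0\}$. Projective bundles parametrize lines. Pullbacks of divisor classes are often denoted by the same letter as the class.

\section{Limits of polar simplices}\label{sec:limits}

In this section $X$ and $r$ are arbitrary and $F$ is nondegenerate. The first lemma is the bilinear version of \cite[Proposition~2.1]{JRS}.

\begin{lemma}\label{lem:basic}
Let $Z$ be apolar to $F$ and of length at most $r$.
\begin{enumerate}
\item The length of $Z$ is $r$, and the maps $U_i\to H^0(M_i|_Z)$ are bijective. The form $F$ comes from a unique $\varphi\in H^0(L|_Z)^*$, and the pairing $(a,b)\mapsto\varphi(ab)$ is perfect. In particular $Z$ is Gorenstein.
\item The trace of multiplication by $a\in\OO_Z$ is $\varphi(as)$.
\item For $p\in Z$, both polars of $p$ restrict to the same element of $\OO_Z$, and it spans the annihilator of $\mathfrak m_p$.
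\end{enumerate}
\end{lemma}

\begin{proof}
By apolarity $F$ comes from some functional $\varphi$ on $H^0(L|_Z)$. The perfect pairing on $U_1\times U_2$ factors through $H^0(M_1|_Z)\times H^0(M_2|_Z)$, so both restriction maps are injective, hence bijective. Then $V\to H^0(L|_Z)$ is onto and $\varphi$ is unique. This proves (1). The $e_j$ and $e'_j$ restrict to dual bases, so the trace of $a$ is $\sum\varphi(ae_je'_j)$. By \eqref{eq:polars} both polars restrict to the element $\varepsilon$ with $\varphi(\varepsilon a)=a(p)$ for all $a$, which gives (3).
\end{proof}

\begin{proposition}\label{prop:limit}
Let $Z$ lie in the closure of $\VPS_X(F)$ and not be apolar to $F$. Then there is a subscheme $Z'\subseteq Z$ such that $V\to H^0(L|_{Z'})$ is not onto and $\Omega$ restricts to zero in $H^0(M_1|_Z)\otimes H^0(M_2|_{Z'})$. In particular $Z'\subset S$.
\end{proposition}

\begin{proof}
Choose a flat family $\cZ$ over $\CC[[t]]$ with special fibre $Z$ and apolar generic fibre. By Lemma~\ref{lem:basic} the form $F$ comes from a functional $\varphi\colon H^0(\cZ,L)\to\CC((t))$. Let $m$ be the least integer such that $\psi=t^m\varphi$ takes values in $\CC[[t]]$. We have $m\geq0$ because $F\neq0$, and $m\neq0$ because $Z$ is not apolar. So the reduction $\bar\psi$ is a nonzero functional on $H^0(L|_Z)$ that vanishes on the image of $V$. Let $Z'$ be defined by the annihilator of $\bar\psi$ in $\OO_Z$. Then $\bar\psi$ descends to $H^0(L|_{Z'})$, which proves the first claim.

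Every $a\in H^0(\cZ,M_1)$ satisfies $a=\sum\varphi(ae'_j)e_j$ on the generic fibre. Multiplying by $t^m$ and reducing modulo $t$, we get
\[
\sum_j\bar\psi(\bar a e'_j)\,e_j=0\quad\text{in }H^0(M_1|_Z).
\]
By the definition of $Z'$, every functional on $H^0(M_2|_{Z'})$ has the form $\bar\psi(\bar a\,\cdot)$. This proves the second claim. Multiplying the two tensor factors gives $s|_{Z'}=0$.
\end{proof}

\begin{corollary}\label{cor:closed}
If every subscheme of $S$ of length at most $r$ imposes independent conditions on $V$, then $\VPS_X(F)$ is projective.\qed
\end{corollary}

The case $X=\PP^{n-1}$ extends the orthogonality condition of \cite[\S3]{JRS} to all $n$ and all Hilbert functions.

\begin{corollary}
Let $Z\subset\PP^{n-1}$ be a limit of schemes of length $n$ apolar to a full rank quadric $q$. If $Z$ is not apolar to $q$, then it contains a subscheme $Z'$ that fails to impose independent conditions on quadrics, and whose span is $q^{-1}$-orthogonal to the span of $Z$.\qed
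\end{corollary}

\section{The scheme $\VPS_X(F)$ for a general form}\label{sec:general}

From now on $r\in\{3,4,5\}$ and $X=X_r$ is general in its family. We use the following standard properties \cite{MM}. The group $\Pic X$ is freely generated by $M_1$ and $M_2$, the class $L=-K_X$ is very ample, and $U_1\otimes U_2\to V$ is onto. Moreover
\[
M_i^3=r-3,\qquad M_1^2M_2=M_1M_2^2=r-1,\qquad \ell:=L^3=8r-12,\qquad\dim V=4r-3,
\]
and $h^{2,1}(X)=9,3,0$ for $r=3,4,5$. Since $L^2M_1=L^2M_2=4r-6$,
\begin{equation}\label{eq:degree}
L^2\cdot G\in(4r-6)\ZZ\quad\text{for every divisor }G\text{ on }X.
\end{equation}

\begin{lemma}\label{lem:curves}
For nonzero $u_i\in U_i$ the scheme $C=\{u_1=u_2=0\}$ is a connected curve with $\omega_C=\OO_C$ and $M_i\cdot C=r-1$. The maps $U_i/\CC u_i\to H^0(M_i|_C)$ are injective. The map $V\to H^0(L|_C)$ is onto, and its kernel $u_1U_2+U_1u_2$ has dimension $2r-1$. The curve $C$ is integral outside a subset of codimension at least two in $\PP(U_1)\times\PP(U_2)$.
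\end{lemma}

\begin{proof}
By \eqref{eq:degree} every member of $|M_i|$ is integral. Hence $C$ is a complete intersection and $H^1(M_i^{-1})=0$. All claims but the last now follow from the Koszul complex and Kodaira vanishing.

For any fixed $u_1$ and general $u_2$ the curve is integral, by Bertini's theorem and $M_1M_2^2>0$. So it suffices to prove the last claim for fixed general $u_1$. The curves contracted by $M_2$ are mapped by $M_1$ to lines or, when $r=3$, to smooth plane conics. The former move in a family of dimension at most one, and the latter lie in no member of $|M_1|$. Thus $\Sigma=\{u_1=0\}$ is a smooth surface on which $-K_\Sigma=M_2$ is ample.

Suppose that $-K_\Sigma=G+G'$ with $G,G'$ effective and nonzero. Restriction to a smooth anticanonical curve gives $h^0(G)\leq M_2\cdot G$, and likewise for $G'$. Hence $\dim|G|+\dim|G'|\leq r-3$. As $\PP(U_2)$ embeds in $|-K_\Sigma|$ and has dimension $r-1$, the claim follows.
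\end{proof}

\begin{lemma}\label{lem:dominant}
The rational map $V^*\dashrightarrow V$, $F\mapsto s$, is dominant.
\end{lemma}

\begin{proof}
The section $s$ is the differential at $F$ of the logarithm of the determinant of the pairing. Use $F$ to identify $U_1\otimes U_2$ and its dual with $\operatorname{End}U_1$, and let $\mathfrak k$ be the kernel of $U_1\otimes U_2\to V$. Then $V^*=\mathfrak k^\perp$, and the Hessian of $\log\det$ is minus the trace form on $\mathfrak k^\perp$. It is nondegenerate if and only if the trace form is nondegenerate on $\mathfrak k$. This is an open condition on $(X,F)$, so one example for each $r$ is enough.

For $r=3$ we have $\mathfrak k=0$. For $r=4$ let $F$ be the trace and let $\mathfrak k$ be a general three-dimensional space of traceless matrices. The threefold defined by $\mathfrak k$ is smooth by Bertini's theorem.

For $r=5$ let $Q_1$ be the $\mathrm{SL}_2$-invariant quadric in the space of binary quartics, with the curve of fourth powers. Then $U_1$ and $U_2$ are spanned by the coefficients of a quartic and of its Hessian. The representation $U_1\otimes U_2$ is multiplicity free. Its invariant maps to the cubic invariant of binary quartics, which is nonzero on $Q_1$. So the invariant pairing vanishes on $\mathfrak k$ and defines a nondegenerate $F$. Distinct irreducible summands are orthogonal for the trace form, which is therefore nondegenerate on the subrepresentation $\mathfrak k$.
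\end{proof}

The expression $\sum(e'_j\,de_j-e_j\,de'_j)$ depends on the trivializations only through multiples of $s$. It thus defines a section
\[
\alpha\in H^0(S,\Omega^1_X\otimes L|_S),
\]
whose value at $p\in S$ is $du_1-du_2$, where $u_1,u_2$ are the polars of $p$.

\begin{proposition}\label{prop:S}
For general $F$ the following hold.
\begin{enumerate}
\item $S$ is a smooth K3 surface, and its subschemes of length at most $r$ impose independent conditions on $V$.
\item The curve $C_p$ is integral for all but finitely many $p\in S$.
\item The section $\alpha$ vanishes nowhere.
\end{enumerate}
\end{proposition}

\begin{proof}
Property (1) is open, so by Lemma~\ref{lem:dominant} we may take $S$ very general in $|L|$. As $L$ is very ample and $K_X+L$ is globally generated, the Noether--Lefschetz theorem \cite{RaS} gives $\Pic S=\Pic X$.

We use Knutsen's criterion \cite[Theorem~1.1]{Knu}: if a big and nef line bundle $L$ on a K3 surface has $L^2\geq4k$ and is not $k$-very ample, then some nonzero effective divisor $G$ satisfies $L\cdot G\leq G^2+k+1\leq2k+2$. It applies with $k=r-1$. By \eqref{eq:degree} such a $G$ has $4r-6\leq L\cdot G\leq G^2+r\leq2r$. This forces $r=3$ and $G^2=3$, which is impossible on a K3 surface. Since $V\to H^0(L|_S)$ is onto, (1) follows.

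Let $J$ be the space of pairs $(F,p)$ with $F$ nondegenerate and $p\in S$. It has dimension $\dim V+2$. Locally on $X$, taking polars maps $J$ to the space of triples $(p,u_1,u_2)$ with $u_i\neq0$ and $u_i(p)=0$. For any such triple, the conditions \eqref{eq:polars} are compatible on $u_1U_2\cap U_1u_2=\CC u_1u_2$, and they prescribe $F$ on a subspace of dimension $2r-1$. So $J$ is open in an affine bundle over the space of triples.

The triples with a nonintegral curve have codimension at least two, by Lemma~\ref{lem:curves}. Those with $du_1=du_2$ at $p$ have codimension three, since $X$ is embedded in $\PP^{r-1}\times\PP^{r-1}$. This gives (2) and (3).
\end{proof}

Let $\cY$ be the scheme of pairs $(Z,\varphi)$, where $Z\in\Hilb_r(X)$, both maps $U_i\to H^0(M_i|_Z)$ are bijective, and $\varphi\in H^0(L|_Z)^*$ defines a perfect pairing. It is open in the total space of the dual tautological bundle $(L^{[r]})^*$. By Lemma~\ref{lem:basic}, the fibre of $\cY\to V^*$ over $F$ is $W=\VPS_X(F)$. We denote the universal family and its projections by
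\[
W\xleftarrow{\ \pi\ }D\xrightarrow{\ \rho\ }X.
\]

\begin{proposition}\label{prop:smooth}
For general $F$ the scheme $W$ is projective and smooth of pure dimension three, and $\omega_W=\OO_W$. Every $Z\in W$ is curvilinear. Analytically locally, $\pi$ is the pullback under a smooth map of the versal family of $Z$, given by one polynomial $t^m+a_2t^{m-2}+\dots+a_m$ for each point of multiplicity $m$. In particular $D$ and the ramification divisor $R$ of $\pi$ are smooth. Finally
\[
\omega_D=\rho^*L,\qquad R=\rho^*S.
\]
\end{proposition}

\begin{proof}
Projectivity follows from Corollary~\ref{cor:closed} and Proposition~\ref{prop:S}(1).

A local Gorenstein scheme of length at most five that is not curvilinear has Hilbert function $(1,2,1)$, $(1,2,1,1)$ or $(1,3,1)$. In $X$ these form families of dimension $8$, $10$ and $8$. So the noncurvilinear part of $\cY$ has dimension at most $4r-4<\dim V$, and we remove it. What remains is smooth and irreducible of dimension $4r$, and near each point it maps smoothly to the versal deformation space. Generic smoothness, applied to the finitely many strata with fixed multiplicities, shows that $W$ is smooth and transversal to all of them. This gives the local description of $\pi$.

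Outside codimension two, the curvilinear locus of $\Hilb_r(X)$ is the quotient by $\mathfrak S_r$ of an open subset of the blow-up of $X^r$ in the diagonals. Let $q$ be the quotient map and $E$ the exceptional divisor. The map $q$ is simply ramified along $E$, the discrepancy of $E$ is two, and $\dim X$ is odd. Hence, as equivariant line bundles,
\[
q^*\omega_{\Hilb}=\omega_X^{\boxtimes r}(E)\otimes\mathrm{sgn},\qquad q^*\det L^{[r]}=L^{\boxtimes r}(-E)\otimes\mathrm{sgn}.
\]
So $\omega_{\Hilb}\otimes\det L^{[r]}$ is trivial. Its pullback to $\cY$ is $\omega_\cY$, and therefore $\omega_W$ is trivial.

The functional $\varphi$ identifies $\rho^*L$ with $\omega_{D/W}$. By Lemma~\ref{lem:basic}(2) it identifies $\rho^*s$ with the trace, whose zero divisor is $R$.
\end{proof}

\section{The universal simplex}\label{sec:universal}

We keep $F$ general. We first show that $W$ is nonempty and connected.

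\begin{proposition}\label{prop:double}
The varieties $D$ and $W$ are nonempty and irreducible. The map $\rho$ is generically finite of degree two, and
\[
\mathbf R\rho_*\OO_D=\OO_X\oplus L^{-2}.
\]
Moreover $H^1(\OO_W)=H^2(\OO_W)=0$.
\end{proposition}

\begin{proof}
The triples $(Z,\varphi,p)$ with $(Z,\varphi)\in\cY$ and $p\in Z$ form an irreducible variety of dimension $4r=\dim(V^*\times X)$. We claim that its map to $V^*\times X$ has degree two.

For a general triple write $Z=\{p\}\sqcup Z''$. By Lemma~\ref{lem:basic}(3), the curve $C=C_p$ is the unique curve as in Lemma~\ref{lem:curves} through the $r-1$ general points $Z''$. Conversely, $r-1$ general points of a general such curve impose independent conditions on $U_1$ and $U_2$. So $C$ is general, hence an elliptic normal curve of degree $2r-2$ for $L$, and $Z''$ is a general divisor on it. The part $\varphi''$ of $\varphi$ supported on $Z''$ is then a general point of the span $\PP^{2r-3}$ of $C$.

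Let $(Z_1,\varphi_1,p)$ have the same image. As $s(p)\neq0$, Lemma~\ref{lem:basic} shows that $p$ is a reduced point of $Z_1$ with coefficient $1/s(p)$, and that the rest of $Z_1$ lies on $C$. So the fibre consists of the divisors of degree $r-1$ on $C$ whose span contains $\varphi''$. The spans of nonreduced divisors do not fill $\PP^{2r-3}$. A general point of the span of an elliptic normal curve of degree $2e$ lies on exactly two $e$-secant $(e-1)$-planes \cite[Proposition~5.2]{CC}. This proves the claim.

It follows that for general $F$ every component of $D$ dominates $X$, with total degree two. No component is birational to $X$, since pushing forward $K_D=\rho^*L$ would give $K_X=L$. So $D$ is irreducible, and so is $W$.

The Stein factorization $\bar D\to X$ is a normal double cover of a smooth variety. Hence $\rho_*\OO_D=\OO_X\oplus A^{-1}$ for a line bundle $A$, and $K_{\bar D}$ is the pullback of $K_X+A$. It is also the pullback of $L$. As $\Pic X$ is torsion free, $A=L^2$. Thus $D\to\bar D$ is crepant, and $\bar D$ has canonical, hence rational, singularities \cite[Theorem~5.22]{KM}. This gives the formula. The last claim follows from Kodaira vanishing, because $\OO_W$ is a summand of $\pi_*\OO_D$.
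\end{proof}

Since $R=\rho^*S$, the projection formula gives
\begin{equation}\label{eq:R}
\mathbf R\rho_*\OO_R=\OO_S\oplus L^{-2}|_S,\qquad K_R=2L.
\end{equation}
In particular $R$ is an irreducible surface of degree two over $S$.

\subsection{The ramification surface}
A point of $R$ is a pair $(Z,p)$ with $Z$ nonreduced at $p$. The tangent lines $T_pZ$ form a subbundle $\OO_R(-\kappa)$ of $\rho^*T_X|_R$, and $\Omega^1_{D/W}=\OO_R(\kappa)$. By Lemma~\ref{lem:basic}(3) the form $\alpha$ vanishes on $T_pZ$. Put
\[
\cP=\ker(\alpha\colon T_X|_S\to L|_S).
\]
By Proposition~\ref{prop:S}(3) this is a vector bundle of rank two, with $c_1(\cP)=0$ and $c_2(\cP)=c_2(X)\cdot L=24$. We obtain a morphism $g\colon R\to\PP(\cP)$ over $S$. We write $-\kappa$ also for the tautological class on $\PP(\cP)$.

\begin{proposition}\label{prop:R}
The map $g$ is a closed immersion over the complement of a finite subset of $S$. We have $\mathbf R\rho_*\OO_R(\kappa)=\cP^*$, and on $R$
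\begin{equation}\label{eq:numbersR}
L^2=L\kappa=2\ell,\qquad\kappa^2=-48.
\end{equation}
\end{proposition}

\begin{proof}
Let $S^\circ\subset S$ be the set of points $p$ with $C_p$ integral. Its complement is finite by Proposition~\ref{prop:S}(2). A point of $\PP(\cP)$ over $p\in S^\circ$ is a subscheme $\tau\subset X$ of length two. Since $g$ is proper, it is a closed immersion over $S^\circ$ unless some fibre $g^{-1}(\tau)$ contains a scheme $T$ of length two. Suppose that such a $T$ exists. It embeds in $W$, and the corresponding family $\cZ\subset X\times T$ contains $\tau\times T$.

Let $Y\subset X$ be the scheme-theoretic image of $\cZ$. The algebra $\OO_\cZ$ has length $2r$ and surjects onto $\OO_{\tau\times T}$, while its subalgebra $\OO_Y$ maps into $\OO_\tau$. So $Y$ has length at most $2r-2$. As in Lemma~\ref{lem:basic}(3), the polars $u_1,u_2$ of $p$ are nonzero on $\cZ$ and are killed there by $\mathfrak m_p$. Hence the ideal of $Y\cap C_p$ in $\OO_Y$ is nonzero and is spanned by $u_1,u_2$ as a vector space. It lies in the image of $V$.

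The scheme $Y\cap C_p$ has length at most $2r-3<L\cdot C_p$. Since $C_p$ is integral with trivial dualizing sheaf, this scheme imposes independent conditions on $H^0(L|_{C_p})$. With Lemma~\ref{lem:curves} we conclude that $V\to H^0(L|_Y)$ is onto. Therefore $F$ comes from a unique functional $\varphi_Y$ on $H^0(L|_Y)$. The ideal of $\cZ$ in $\OO_Y\otimes\OO_T$ is the kernel of the pairing defined by $\varphi_Y\otimes1$. So $\cZ$ is a constant family, a contradiction.

Over $S^\circ$ the surface $R$ is thus a divisor in $\PP(\cP)$ of class $2\kappa+A$, with $A\in\Pic S$. By adjunction $K_R=A$ there, so $A=2L$ by \eqref{eq:R}. The fibres over $S\setminus S^\circ$ have codimension two, hence $g_*R=2\kappa+2L$. Together with the relation $\kappa^2=-c_2(\cP)$ on $\PP(\cP)$, this gives \eqref{eq:numbersR}.

The natural map $\cP^*\to\rho_*\OO_R(\kappa)$ is an isomorphism over $S^\circ$, because $\OO(-1)$ has no cohomology on $\PP^1$. Its source is locally free and its target is torsion free, so it is an isomorphism. The sheaf $\OO_R(\kappa)$ is a quotient of $\rho^*\cP^*$, and the fibres of $R\to S$ have dimension at most one. So its higher direct images vanish by \eqref{eq:R}.
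\end{proof}

\begin{proposition}\label{prop:pi1}
The threefold $W$ is simply connected.
\end{proposition}

\begin{proof}
By \eqref{eq:R}, the surface $R$ is the minimal resolution of a double cover of $S$ that is branched along a member of $|4L|$ and has at most rational double points. By simultaneous resolution \cite{Bri} it is diffeomorphic to a double cover branched along a smooth member. A cyclic cover of a smooth projective surface branched along a smooth ample curve has the same fundamental group as the surface \cite{Cor}. So $R$ is simply connected.

The divisor $R=\rho^*S$ is nef and big, so its preimage in any connected finite \'etale cover of $D$ is connected. Hence $D$ has no nontrivial such cover.

Let $W'\to W$ be a connected \'etale cover of finite degree $k$. Then $\pi$ lifts to $W'$. The direct image $\cG$ of $\rho^*M_1$ on $W'$ has rank $r/k$. It is a summand of the pullback of the trivial bundle $\pi_*\rho^*M_1=U_1\otimes\OO_W$, so it is trivial. But $h^0(\cG)=h^0(\pi_*\rho^*M_1)=r$, so $k=1$. By the decomposition theorem \cite{Bea}, the group $\pi_1(W)$ has a finitely generated abelian subgroup of finite index. It is therefore residually finite, and hence trivial.
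\end{proof}

\section{The invariants of $\VPS_X(F)$ for $r=3,4,5$}\label{sec:invariants}

Let $\cN$ be the normal bundle of $D$ in $W\times X$. The tangent bundle of the Hilbert scheme along $W$ is $\pi_*\cN$. Its dual is $\pi_*(\cN^*\otimes L)$, since $\omega_{D/W}=L$. We have exact sequences
\begin{gather}
0\to\cN^*\to\rho^*\Omega^1_X\to\OO_R(\kappa)\to0,\label{eq:conormal}\\
0\to\pi_*(\cN^*\otimes L)\to\Omega^1_\cY|_W\to\pi_*L\to0,\label{eq:Y1}\\
0\to V\otimes\OO_W\to\Omega^1_\cY|_W\to\Omega^1_W\to0.\label{eq:Y2}
\end{gather}

\begin{proposition}\label{prop:hodge}
We have $h^{1,1}(W)=1$ and $h^{2,1}(W)=19+2h^{2,1}(X)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:double} we have $H^i(D,L)=H^i(X,L)\oplus H^i(X,L^{-1})$. So the evaluation map $V\otimes\OO_W\to\pi_*L$ is bijective on $H^0$, and neither sheaf has $H^1$ or $H^2$. Also $\chi(\OO_W)=0$ and $\chi(\pi_*L)=4r-4$. From \eqref{eq:Y1} and \eqref{eq:Y2} we get
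\[
H^i(\Omega^1_W)=H^i(\cN^*\otimes L)\ \text{ for }i=0,1,\qquad\chi(\Omega^1_W)=\chi(\cN^*\otimes L)+4r-4.
\]

Tensor \eqref{eq:conormal} with $L$ and push it forward to $X$. By Propositions~\ref{prop:double} and \ref{prop:R}, the complex $\mathbf R\rho_*(\cN^*\otimes L)$ is represented by
\[
(\Omega^1_X\otimes L)\oplus(\Omega^1_X\otimes L^{-1})\longrightarrow\cP^*\otimes L.
\]
On the first summand this map is the natural restriction, which is onto. Let $\cG$ be the kernel of that restriction. Then $\cN^*\otimes L$ has no higher direct images, and there are exact sequences
\[
0\to\cG\to\rho_*(\cN^*\otimes L)\to\Omega^1_X\otimes L^{-1}\to0,\qquad0\to\Omega^1_X\to\cG\to\OO_S\to0,
\]
where $\OO_S$ is generated by $\alpha$.

By Akizuki--Nakano vanishing, $H^i(\Omega^1_W)=H^i(\cG)$ for $i=0,1$. Since $H^1(\OO_W)=0$ we have $H^0(\cG)=0$. So $H^1(\cG)$ is the cokernel of an injection $H^0(\OO_S)\to H^1(\Omega^1_X)=\CC^2$, and $h^{1,1}(W)=1$.

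Put $h=h^{2,1}(X)$. Then $\chi(\Omega^1_X)=h-2$. Serre duality and Riemann--Roch give
\[
-\chi(\Omega^1_X\otimes L^{-1})=\chi(T_X)=\tfrac12L^3-18+h^{1,1}(X)-h=4r-22-h.
\]
Hence
\[
h^{2,1}(W)-1=\chi(\Omega^1_W)=(h-2)+2-(4r-22-h)+(4r-4)=18+2h.\qedhere
\]
\end{proof}

With Proposition~\ref{prop:pi1} this shows that $\Pic W\simeq\ZZ$. Put $H=-c_1(\pi_*\OO_D)$. The direct images of the line bundles $M_i$ are trivial, so as divisor classes
\[
\pi_*M_1=\pi_*M_2=H,\qquad\pi_*R=2H.
\]
In particular $H$ is effective and nonzero, hence ample.

\begin{proposition}\label{prop:degree}
We have
\[
c_2(W)\cdot H=48(r-1),\qquad H^3=60(r-3)^2+6(r-1)(5r-9).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the second Chern class.}
Let $k$ be the pushforward of $\kappa$ from $R$ to $D$. By the dual of \eqref{eq:conormal}, the virtual tangent bundle $T_\pi=\rho^*T_X-\cN$ equals $-\OO_R(L-\kappa)$. Up to degree two,
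\[
c(T_\pi)=1-L+(L^2-k),\qquad\operatorname{td}(T_\pi)=1-\tfrac12L+\tfrac1{12}(2L^2-k).
\]
Thus $c_2(D)=\pi^*c_2(W)+L^2-k$, and $L(L^2-k)=0$ by \eqref{eq:numbersR}. Proposition~\ref{prop:double} gives $\chi(\OO_D)=4-4r$. The formula $24\chi(\OO_D)=-L\cdot c_2(D)$ now yields $c_2(W)\cdot H=48(r-1)$.

\emph{Step 2: the class $H$ on $R$.}
Grothendieck--Riemann--Roch for the trivial direct image of $M_1$ gives, in degree two,
\begin{equation}\label{eq:k}
\pi_*k=\pi_*(2L^2-6M_1M_2).
\end{equation}
By \eqref{eq:Y1} and \eqref{eq:Y2}, the class of $T_W$ differs from that of $\pi_*(\cN\oplus\OO_D)$ by a trivial bundle. Up to degree two, $\ch(\cN\oplus\OO_D)=4+2L+(L^2-c_2(X)-k)$. Hence
\[
c_2(W)=\pi_*\bigl(c_2(X)+\tfrac43k-\tfrac23L^2\bigr)=\pi_*\bigl(c_2(X)+2L^2-8M_1M_2\bigr).
\]
On $X$, each of the classes $\gamma=c_2(X)$, $L^2$, $M_1M_2$ has the same degree against $M_1$ as against $M_2$. For $c_2(X)$ this follows from $\chi(M_1)=\chi(M_2)$. So the three classes are numerically proportional, and there is a number $b$ with $H\cdot\pi_*\rho^*\gamma=b\,(L\cdot\gamma)$ for all of them. Their $L$-degrees are $24$, $\ell$ and $2r-2$. Therefore $c_2(W)\cdot H=16b$, and $b=3(r-1)$. Using \eqref{eq:k} we find on $R$
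\begin{equation}\label{eq:HonR}
HL=3(r-1)\ell,\qquad H\kappa=12(r-1)(r-3),\qquad H^2=2H^3,
\end{equation}
where $H^3$ is computed on $W$.

\emph{Step 3: the curve of two double points.}
We use the local description of $\pi$ in Proposition~\ref{prop:smooth}. Over $R$ the scheme $Z$ is given by a polynomial $(t-p)^2f(t)$, and $s$ is a unit times its derivative. So the curve $\{f(p)=0\}$ is the zero locus of $ds$ on $T_pZ$, and it has class $L+\kappa$. On this curve the points of multiplicity four are the zeros of the next derivative, a section of $L+2\kappa$. Their number is
\[
n=(L+\kappa)(L+2\kappa)=64(r-3).
\]

Let $\Gamma\subset R$ be the zero divisor of the discriminant of $f$. Filter $\OO_Z$ by the ideal of the double point $(t-p)^2=0$. The quotient has determinant $\kappa$. The ideal is an invertible module on the residual scheme $f=0$, and its map to the structure sheaf of that scheme has determinant $f(p)^2$. Hence $H=-\kappa+2(L+\kappa)+\frac12\Gamma$ on $R$, that is,
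\begin{equation}\label{eq:Gamma}
\Gamma=2H-2\kappa-4L.
\end{equation}
By \eqref{eq:numbersR} and \eqref{eq:HonR},
\[
L\Gamma=6(r-3)\ell,\qquad\kappa\Gamma=8(r-3)(3r-11).
\]

Over the normalization of $\Gamma$ the polynomial is $(t-p)^2(t-p')^2f_1(t)$, where $f_1$ has degree at most one because $r\leq5$. Let $\Delta$, $\Theta$, $\Theta'$ be the zero divisors of $p-p'$, $f_1(p)$, $f_1(p')$, and let $\kappa'$ be the cotangent class at $p'$. Then $\deg\Delta=n$, and the same filtration argument gives
\[
H=-\kappa-\kappa'+4\Delta+2\Theta+2\Theta',\qquad L+\kappa=2\Delta+\Theta.
\]
The involution exchanging $p$ and $p'$ shows that $\deg\kappa=\deg\kappa'$ and $\deg\Theta=\deg\Theta'$. Therefore
\[
H\Gamma=(2\kappa+4L)\Gamma-4n=240(r-3)^2.
\]
This also holds for $r=3$, where $\Gamma$ is empty. Intersecting \eqref{eq:Gamma} with $H$ and using \eqref{eq:HonR}, we obtain
\[
4H^3=240(r-3)^2+24(r-1)(r-3)+12(r-1)(8r-12).\qedhere
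\]
\end{proof}

The values of $h^0(H)$ in Theorem~\ref{thm:main} follow by Kodaira vanishing and Riemann--Roch. One claim of that theorem remains.

\begin{proposition}\label{prop:primitive}
The class $H$ generates $\Pic W$.
\end{proposition}

\begin{proof}
The number $258$ is cube free. For $r=3$ the only other possibility is $H=2H'$, and then $\chi(H')=\frac96+4$ is not an integer. For $r=5$ we find a curve of degree one.

Let $B$ be the blow-up of $X\times X$ in the diagonal, with exceptional divisor $\delta$. It parametrizes subschemes $\tau$ of length two with a marked point. Denote by $M_i$ and $M_i'$ the pullbacks from the two factors. The bilinear form of the quadric $Q_i$ vanishes doubly along the diagonal, so it gives a section $q_i$ of $M_i+M_i'-2\delta$. If $M_i$ embeds $\tau$, then $q_i(\tau)=0$ exactly when the line spanned by the image lies in $Q_i$.

Let $D_2\subset W\times B$ be the threefold defined by $\tau\subset Z$. It has degree four over $D$, and the direct image of $M_2'$ on $D$ is $H-M_2$. On $D_2$ the divisor $\delta$ is a copy of $R$, with $\delta|_\delta=-\kappa$. By Step~2 above, $HM_1M_2=96$ on $D$, while $HL=336$ and $H\kappa=96$ on $R$. Hence on $D_2$
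\[
H\prod_{i=1}^2(M_i+M'_i-2\delta)=8\cdot96+2(624-96)-4\cdot336-4\cdot96=96.
\]
So $q_1$ and $q_2$ have a common zero on $D_2$.

Now let $F$ vary. The space of triples $(Z,\varphi,\tau)$ is smooth over $B$, and in its fibres the schemes of the form $Z=\tau\sqcup Z''$ are dense. So for general $F$ there is a common zero with $Z=\tau\sqcup Z''$, where $\tau$ is a general point of a component of $\{q_1=q_2=0\}\subset B$. By Lemma~\ref{lem:basic} both $M_i$ embed $\tau$. The component has dimension at least four, and the schemes $\tau$ spanning a fixed line $\lambda\subset Q_1$ form a family of dimension at most two. So $\lambda$ moves in a family of dimension at least two. The quadric $Q_1$ contains neither a plane nor the secant variety of the quartic. Hence $\lambda$ is not a secant of the quartic, and it does not lie in the surface contracted by $M_2$.

If $\lambda$ missed the quartic, its image in $Q_2$ would be a smooth conic with a chord or tangent in $Q_2$, and $Q_2$ would contain a plane. So $\lambda$ is a general line of $Q_1$ meeting the quartic. Its preimage in $X$ consists of its strict transform $G$, with $M_1G=M_2G=1$, and an exceptional fibre $G'$. The curves $G$ sweep out $X$, so $M_2$ embeds $G\cup G'$ as a pair of distinct lines. These form a plane section of $Q_2$, so $q_2(\tau)=0$ forces $\tau\subset G$ or $\tau\subset G'$. Since $M_1$ contracts $G'$, we have $\tau\subset G$.

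In the embedding by $L$ the curve $G$ is a conic. The part of $\varphi$ supported on $\tau$ is a point of its plane that does not lie on $G$. The lines through this point cut out a pencil of divisors $\tau_t$ on $G$, and for general $t$ the scheme $\tau_t\sqcup Z''$ is apolar to $F$. This defines a map $\PP^1\to W$. Its degree with respect to $H=\pi_*M_1$ is $M_1\cdot G=1$.
\end{proof}

\begin{remark}
For $r=3,4,5$ the pairs $(X,[F])$ depend on $27$, $21$ and $18$ moduli. So the general deformation of $W$ does not arise from such a pair. We do not know a model for it.
\end{remark}

\end{document}
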